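\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Maximal speed for $n$ particles]{Maximal Speed of Quantum Propagation\\ for $n$ Particles, Uniformly in $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the speed of propagation for the Schr\"odinger equation of $n$ particles in $\R^d$, $d\ge3$, with mean-field coupling. The bounds hold for all times and do not depend on $n$. The smooth short-range pair potential may have any sign and size, and the system may have bound states. For analytic potentials and exponentially localized initial states, the fraction of particles outside $|x|\le K\jb t$ is at most $C\jb t e^{-\kappa K}$. This gives a light cone of radius $t\log t$, which is optimal for such states. For repulsive interactions the prefactor $\jb t$ is absent and the cone is linear. The dependence on the coupling constant is explicit. The same bounds follow for the Hartree and Hartree--von Neumann equations with large data.
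\end{abstract}

\maketitle

\section{The Problem and Results}

The Schr\"odinger equation puts no limit on the speed of a particle. A limit appears once the energy is bounded. Sigal and Soffer \cite{SS} proved that a state of bounded energy stays in a cone $|x|\le a+c|t|$, up to a probability that decays in time. This \emph{maximal speed bound} (MSB) was refined in \cite{Sk,HS,APSS}. For $n$ particles, these results give the speed of one particle that has collected the energy of all the others. That speed is of order $\sqrt n$, which says little about a large system.

Arbunich, Faupin, Pusateri and Sigal \cite{AFPS} avoided this difficulty by passing to the mean-field limit. They proved an MSB for the Hartree equation, for small data from an implicitly defined set and in a regime where the solution disperses. They asked for $n$-independent bounds for the $n$-particle system, for an extension to mixed states, and whether a strong interaction can accelerate particles \cite[Open problems (b)--(d)]{AFPS}.

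In this paper we prove $n$-independent speed bounds for the $n$-particle dynamics itself, with no smallness, sign or spectral condition. We consider $\psi_t=e^{-itH}\psi_0$, where
\begin{equation}\label{H}
H=\sum_{j=1}^n\Big(\frac12p_j^2+V(x_j)\Big)+\frac\lambda n\sum_{i<j}v(x_i-x_j),\qquad p_j=-i\nabla_{x_j},
\end{equation}
acts on $L^2(\R^{dn})$ with $d\ge3$, and $\lambda\ge1$ is a coupling constant. The mean-field regime is that of fixed $\lambda$. We use the following conditions on the potentials.

\begin{itemize}
\item We always assume that $V$ and $v$ are real, bounded and smooth, that $v$ is even, and that for some $0<\delta\le1$ and all $|\alpha|\ge1$,
\begin{equation}\label{smooth}
|\partial^\alpha V(x)|\le C_\alpha\jb x^{-1-\delta},\qquad |\partial^\alpha v(x)|\le C_\alpha\jb x^{-3-\delta}.
\end{equation}
We call this the \emph{smooth case}.
\item In the \emph{analytic case} we assume in addition that $C_\alpha\le C^{|\alpha|}|\alpha|!$.
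\item We call the system \emph{repulsive} if
\begin{equation}\label{rep}
V=0\quad\text{and}\quad v\ \text{is a nonincreasing function of }|x|.
\end{equation}
\end{itemize}
For instance, $V=-Z\jb x^{-1}$ together with any real multiple of $e^{-|x|^2}$ or $\jb x^{-2-\delta}$ as $v$ belongs to the analytic case.

A function $\tau\ge0$ on $[0,\infty)$ is called \emph{rapid} if $\tau(K)\le C_m\jb K^{-m}$ for every $m$ in the smooth case, and if $\tau(K)\le Ce^{-\kappa K}$ for some $\kappa>0$ in the analytic case. For $\|\psi_0\|=1$, the expected fractions of particles with position, respectively momentum, in a set $X\subset\R^d$ are
\[
\mu_t(X)=\frac1n\sum_j\|\one_X(x_j)\psi_t\|^2,\qquad \nu_t(X)=\frac1n\sum_j\|\one_X(p_j)\psi_t\|^2 .
\]
Our main result is the following.

\begin{thm}[MSB for $n$ particles]\label{thm:main}
For every rapid function $\tau_0$ there is a rapid function $\tau$, depending only on $d,V,v$ and $\tau_0$, with the following property. Let $n\ge1$ and $\lambda\ge1$, and let $\psi_0$ be a normalized state with
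\begin{equation}\label{data}
\nu_0(|p|>\sqrt\lambda K)\le\tau_0(K)\qquad\text{for all }K\ge0.
\end{equation}
Then, for all $t,a\in\R$, $K\ge0$ and unit vectors $e\in\R^d$,
\begin{align}
\nu_t(|p|>\lambda K)&\le\Theta\,\tau(K),\label{mom}\\
\mu_t\big(e\cdot x>a+\lambda K\jb t\big)&\le\mu_0(e\cdot x>a)+\Theta\,\tau(K),\label{pos}
\end{align}
with $\Theta=\lambda\jb t$. If the system is repulsive, these bounds also hold with the time-independent factor $\Theta=\lambda^{3/2}$.
\end{thm}

No permutation symmetry is imposed, so the particles may be bosons, fermions or distinguishable. Mixed states are covered as well: one lets $\psi_0$ take values in an auxiliary Hilbert space on which $H$ does not act, and no proof changes.

\begin{cor}[Light cones]\label{cor:cone}
Assume \eqref{data} and $\mu_0(|x|>\lambda K)\le\tau_0(K)$ for all $K\ge0$. Let $m,\varepsilon>0$. The following hold with constants independent of $n$, $\lambda$ and $t$.

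(i) In the analytic case,
\[
\mu_t\big(|x|>C_m\lambda\jb t\log(2\lambda\jb t)\big)\le\jb t^{-m}.
\]
Moreover, with probability at least $1-(n\jb t)^{-m}$, all $n$ particles lie in the ball of radius $C_m\lambda\jb t\log(2n\lambda\jb t)$ at time $t$.

(ii) In the smooth case, $\mu_t\big(|x|>(\lambda\jb t)^{1+\varepsilon}\big)\le C_{m,\varepsilon}\jb t^{-m}$.

(iii) If the system is repulsive, $\mu_t(|x|>\lambda K\jb t)\le\lambda^{3/2}\tau(K)$ with a rapid $\tau$.
\end{cor}

Since the bounds do not depend on $n$, they pass to the Hartree--von Neumann equation
\begin{equation}\label{HvN}
i\partial_t\gamma_t=\big[\tfrac12p^2+V+\lambda v*\varrho_t,\ \gamma_t\big],\qquad \varrho_t(x)=\gamma_t(x,x),
\end{equation}
where $\gamma_0\ge0$ and $\Tr\gamma_0=1$. For $\gamma_0$ of rank one this is the Hartree equation.

\begin{cor}[Hartree and Hartree--von Neumann equations]\label{cor:HvN}
(i) Theorem \ref{thm:main} holds for solutions of \eqref{HvN}, with $\mu_t(X)=\Tr\one_X(x)\gamma_t$ and $\nu_t(X)=\Tr\one_X(p)\gamma_t$.

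(ii) Let $s>1$ and $\Tr|p|^{2s}\gamma_0<\infty$. Then $\Tr|p|^{2s}\gamma_t\le C\log^{2s-2}(2+|t|)$ in the analytic case, and $\Tr|p|^{2s}\gamma_t\le C_\varepsilon\jb t^\varepsilon$ for every $\varepsilon>0$ in the smooth case. Here the constants may depend on $\lambda$, $s$ and $\gamma_0$.
\end{cor}

\begin{remark}[Comparison with energy conservation]
Conservation of energy gives only $\nu_t(|p|>K)\le C\lambda K^{-2}$, and allows the fastest particle a speed of order $\sqrt{\lambda n}$. In the analytic case, Corollary \ref{cor:cone} replaces this speed by $C\lambda\log(2n\lambda\jb t)$. Thus the acceleration produced by a strong interaction is at most linear in its strength, up to a logarithm. At polynomial times this improves on the energy bound whenever the pair coupling $\lambda/n$ is $o(1/\log^2n)$, far beyond the mean-field regime.
\end{remark}

\begin{remark}[Sharpness]\label{rem:sharp}
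Take $V=v=0$, $\lambda=1$ and $\psi_0=\varphi^{\otimes n}$, with $\hat\varphi$ a multiple of $e^{-\jb p}$. For $t>0$,
\[
\mu_t(|x|>Kt)^{1/2}=\|\one(|p|>K)e^{ix^2/2t}\varphi\|\ge ce^{-K}-C/t .
\]
Letting $t\to\infty$ shows that the exponential form of the bound in Corollary \ref{cor:cone}(iii) is optimal. Taking $K=\frac12\log t$ shows that the radius $t\log t$ in Corollary \ref{cor:cone}(i) is optimal up to a constant.
\end{remark}

\begin{remark}[What is not claimed]
We do not obtain a cone of fixed speed whose leakage tends to zero, as \cite{AFPS} does for specially prepared data. By Remark \ref{rem:sharp}, no such cone exists for the states considered here. Our potentials are smoother than those of \cite{AFPS}. For a pair coupling of order one, that is for $\lambda\approx n$, our bounds are no better than energy conservation.
\end{remark}

Bounds independent of the particle number are known for lattice bosons \cite{FLS} and for the kinetic energy $\sqrt{p^2+1}$ \cite{BDFGL}. In both cases the velocity of a particle is bounded from the outset. For continuum fermions at positive density, Lieb--Robinson bounds were proved with an ultraviolet cutoff in \cite{GNRS,HLS}. They were proved without cutoff in one dimension in \cite{LLS}, with a cone that grows exponentially in time. One cannot deduce Theorem \ref{thm:main} from the Hartree equation, since general estimates on the mean-field error grow exponentially in time. Uniform estimates, such as that of \cite{DL}, require the Hartree solution to disperse. Concerning Corollary \ref{cor:HvN}(ii), polynomial bounds on Sobolev norms for Hartree equations in one and two dimensions are proved in \cite{So1,So2}. For repulsive Hartree equations one has scattering \cite{GV}.

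Our proof uses nearly monotone propagation observables, as in \cite{SS,APSS,AFPS}. A particle gains momentum only while it is close to another particle or to the origin, so we estimate the time that fast particles spend in such encounters. A fast particle overtakes a slower one only once. We express this by a one-dimensional two-body observable, modelled on Glimm's interaction functional \cite{Gl} and on the bilinear virial identities of \cite{PV,CGT,IT}. Fast particles with similar velocities could in principle travel together. But they are too few to bind, and we show this with a frequency-localized interaction Morawetz estimate, an idea from \cite{CKSTT1,CKSTT2}. The two estimates give an induction on the momentum threshold that starts from a trivial bound of order $t$. Such an induction appears in Dodson's long-time Strichartz estimates \cite{Do}. The main point here is that all of this can be done for the linear $n$-body evolution, with bounded observables and without factorization of the state.

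\medskip
\noindent{\it Open problems.}

(a) Decide whether the factor $\jb t$ in \eqref{mom} is needed for attractive interactions.

(b) Treat $d\le2$ and pair potentials with Coulomb tails, where arbitrarily small clusters may bind.

(c) Find the optimal power of $\lambda$ in the speed.

\medskip
\noindent{\it Organization of the paper.}
Section \ref{sec:mom} states two propositions on the momentum distribution. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and its corollaries from them. Section \ref{sec:map} collects auxiliary estimates, and the propositions are proved in Sections \ref{sec:fast} and \ref{sec:kin}. The auxiliary estimates are proved in the appendix.

\medskip
\noindent{\it Notation.}
We write $\jb x=(1+|x|^2)^{1/2}$ and $H=H_0+U$, where $H_0=\frac12\sum_jp_j^2$. Spectral projections are denoted by $\one(\cdot)$. Given a unit vector $e$, we set $\xi_j=e\cdot p_j$. If $\Phi'=u^2$ with $u$ real and smooth, then
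\begin{equation}\label{uxiu}
i[H_0,\Phi(e\cdot x_j)]=u(e\cdot x_j)\,\xi_j\,u(e\cdot x_j).
\end{equation}
The same identity holds with $x_j-x_i$ and $\xi_j-\xi_i$ in place of $x_j$ and $\xi_j$.

In the smooth case, $\omega(r)=(1+r)^m$ with $m$ arbitrary but fixed. In the analytic case, $\omega(r)=e^{\kappa_1r}$ with the constant $\kappa_1>0$ of Lemma \ref{lem:dec}. In both cases $\omega(r+r')\le\omega(r)\omega(r')$. Constants $C,c>0$ may depend on $d,V,v$, $\omega$ and $\tau_0$, but never on $n$, $\lambda$, $t$ or $\psi_0$ unless we say so. The class of rapid functions is stable under sums, rescaling of $K$, multiplication by powers of $\jb K$, and integration over $[K,\infty)$.

\section{The momentum distribution}\label{sec:mom}

We treat the external potential as a particle with label $0$. For $1\le j\le n$ and $1\le l\le n$, $l\ne j$, set
\begin{alignat*}{4}
z_{j0}&=x_j,&\quad U_{j0}&=V(z_{j0}),&\quad w_{j0}&=\jb{z_{j0}}^{-(1+\delta)/2},&\quad \sigma_0&=1,\\
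z_{jl}&=x_j-x_l,& U_{jl}&=\lambda v(z_{jl}),& w_{jl}&=\jb{z_{jl}}^{-(3+\delta)/2},& \sigma_l&=1/n .
\end{alignat*}
If $V=0$ we put $\sigma_0=0$ instead. From now on $l$ runs over $\{0,\dots,n\}\setminus\{j\}$. Then $|\nabla U_{jl}|\le C\lambda w_{jl}^2$, and the part of $U$ that depends on $x_j$ is $\sum_l\sigma_lU_{jl}$. We write $\Av=\frac1n\sum_j\sum_{l}\sigma_l$. For a time-dependent vector $\phi_t$ we define
\begin{equation}\label{Tnorm}
\|\phi\|_T^2=\int_0^T\Av\|w_{jl}\phi_t\|^2\,dt\ \le\ 2T\sup_{0\le t\le T}\|\phi_t\|^2 .
\end{equation}
This quantity measures the time spent in encounters.

Fix a smooth nondecreasing function $f$ with $f=0$ on $(-\infty,0]$ and $f=1$ on $[1,\infty)$, such that $\bar f=\sqrt{1-f^2}$ is smooth. Let
\[
\Lambda=\Big(\frac1{\lambda n}\sum_jp_j^2\Big)^{1/2},\qquad \chi_K=f(\Lambda-K)\quad(K\ge1).
\]
The first proposition is the core of the paper.

\begin{prop}[Fast particles]\label{prop:fast}
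There is $C_0\ge1$ such that, for $n\ge C_0\lambda$, $K\ge1$, $0\le t\le T$ and every normalized $\psi_0$,
\[
\nu_t(|p|>C_0\lambda K)\le C\nu_0(|p|>\sqrt\lambda K)+C\lambda\|\chi_K\psi\|_T^2+\frac{C\|\psi\|_T^2}{\omega(cK)} .
\]
\end{prop}

The second proposition controls the terms on the right.

\begin{prop}[Mean kinetic energy]\label{prop:kin}
(i) For all $t\in\R$, $K\ge0$ and normalized $\psi_0$,
\[
\|\one(\Lambda>K)\psi_t\|\le\|\one(\Lambda>K/4)\psi_0\|+C/\omega(K/8).
\]
(ii) Let the system be repulsive, and assume \eqref{data}. Then for all $T>0$ and $K\ge1$,
\[
\|\psi\|_T^2\le C\sqrt\lambda,\qquad\|\chi_K\psi\|_T^2\le\sqrt\lambda\,\tau(K),
\]
where $\tau$ is rapid and depends only on $d,v$ and $\tau_0$.
\end{prop}

If $n<C_0\lambda$, then $|p_j|\le C_0\lambda\Lambda$, and therefore
\begin{equation}\label{smalln}
\nu_t(|p|>C_0\lambda K)\le\|\one(\Lambda>K)\psi_t\|^2 .
\end{equation}
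We now combine \eqref{Tnorm}, \eqref{smalln} and Propositions \ref{prop:fast} and \ref{prop:kin}(i), and rename $C_0K$ as $K$. A bounded range of $K$ is covered by enlarging $C$, and negative times by complex conjugation. This gives a bound valid for every initial state.

\begin{thm}\label{thm:any}
For all $n,\lambda\ge1$, $t\in\R$, $K\ge0$ and normalized $\psi_0$,
\[
\nu_t(|p|>\lambda K)\le C\nu_0(|p|>c\sqrt\lambda K)+C\lambda\jb t\Big(\|\one(\Lambda>cK)\psi_0\|^2+\frac1{\omega(cK)}\Big).
\]
\end{thm}

Finally, $\Lambda^2\le K^2/2+(\lambda n)^{-1}\sum_jp_j^2\,\one(p_j^2>\lambda K^2/2)$, so Markov's inequality gives
\begin{equation}\label{markov}
\|\one(\Lambda>K)\psi_0\|^2\le\frac2{K^2}\int_{p^2>\lambda K^2/2}\frac{p^2}\lambda\,d\nu_0 .
\end{equation}
Under \eqref{data}, the left side is thus bounded by a rapid function depending only on $\tau_0$.

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

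\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $t\ge0$.

{\it Momentum.} Estimate \eqref{mom} with $\Theta=\lambda\jb t$ follows from Theorem \ref{thm:any} and \eqref{markov}. In the smooth case we apply the theorem with every $m$. For a repulsive system, \eqref{mom} with $\Theta=\lambda^{3/2}$ follows from Propositions \ref{prop:fast} and \ref{prop:kin}(ii) if $n\ge C_0\lambda$. If $n<C_0\lambda$, it follows from \eqref{smalln}, Proposition \ref{prop:kin}(i) and \eqref{markov}.

{\it Position.} Let $\Phi=\frac12(1+\tanh)$, so that $\Phi'=u_0^2$ with $u_0=(\sqrt2\cosh)^{-1}$. Put $\ell=\lambda\jb t$ and, for $0\le s\le t$,
\[
\eta_j=\frac{e\cdot x_j-a-\lambda Ks}{\ell}-K,\qquad J(s)=\frac1n\sum_j\jb{\psi_s,\Phi(\eta_j)\psi_s}.
\]
By \eqref{uxiu},
\[
J'(s)\le\frac1{n\ell}\sum_j\big\|(\xi_j-\lambda K)_+^{1/2}u_0(\eta_j)\psi_s\big\|^2 .
\]
The operator $u_0(\eta_j)$ is a superposition of shifts of $\xi_j$ by $q/\ell$, with weights $|\hat u_0(q)|\le Ce^{-|q|}$. Also
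\[
(\xi_j+q/\ell-\lambda K)_+\le(|p_j|-\lambda K/2)_++(|q|-K/2)_+ .
\]
The Cauchy--Schwarz inequality in $q$ and \eqref{mom} now give
\[
J'(s)\le\frac C\ell\Big(\int(|p|-\lambda K/2)_+\,d\nu_s+e^{-K/2}\Big)\le\frac{C\Theta}{\jb t}\Big(\int_{K/2}^\infty\tau+e^{-K/2}\Big).
\]
Hence $J(t)-J(0)$ is at most $\Theta$ times a rapid function.

At $s=0$ we have $\eta_j\le-K$ on the set $e\cdot x_j\le a$. At $s=t$ we have $\eta_j\ge K$ on the set $e\cdot x_j>a+3K\ell$. Since $\Phi(-K)=1-\Phi(K)\le e^{-2K}$, it follows that
\[
J(0)\le\mu_0(e\cdot x>a)+e^{-2K},\qquad \mu_t(e\cdot x>a+3K\ell)\le J(t)+e^{-2K}.
\]
Renaming $3K$ as $K$ proves \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Apply \eqref{pos} with $a=\lambda K$ to the $2d$ signed coordinate vectors. This gives
\[
\mu_t\big(|x|>2\sqrt d\,\lambda K\jb t\big)\le2d\big(\tau_0(K)+\Theta\tau(K)\big),
\]
which proves (iii). For (ii), take $K=(\lambda\jb t)^\varepsilon/(2\sqrt d)$. For (i), take $K$ to be a large multiple of $\log(2\lambda\jb t)$ or of $\log(2n\lambda\jb t)$, and note that the probability of finding some particle in a set $X$ is at most $n\mu_t(X)$.
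\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HvN}]
We use the mean-field limit for bounded pair potentials \cite{Sp} (see also \cite{PPS}). It states that, for each fixed $t$, the one-particle marginal of $e^{-itH}\gamma_0^{\otimes n}e^{itH}$ converges to $\gamma_t$ in trace norm as $n\to\infty$. Part (i) follows at once.

For (ii), the constants may depend on $\lambda,s$ and $\gamma_0$. In the state $\gamma_0^{\otimes n}$, the operator $\Lambda^2$ is an average of independent, identically distributed variables with finite mean. By the law of large numbers, the term containing $\Lambda$ in Theorem \ref{thm:any} tends to zero if $K$ is large enough. Hence the solution of \eqref{HvN} satisfies, for some $K_1\ge1$,
\[
\nu_t(|p|>K)\le C\nu_0(|p|>cK)+C\jb t/\omega(cK),\qquad K\ge K_1 .
\]
Let $K_t=K_1+C'\log\jb t$ with $C'$ large in the analytic case. In the smooth case let $K_t=K_1\jb t^{\varepsilon/(2s)}$, and take $m$ large. Integration of the last bound gives $\int_{|p|>K_t}|p|^{2s}d\nu_t\le C$. Conservation of the $n$-particle energy and Fatou's lemma give $\int p^2d\nu_t\le C$. Therefore $\int|p|^{2s}d\nu_t\le CK_t^{2s-2}$.
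\end{proof}

\section{Mapping properties and commutators}\label{sec:map}

The lemmas of this section are proved in Appendix \ref{app}. The index $r$ always runs over $1,2,4,\dots$.

\begin{lemma}[Frequency decomposition]\label{lem:dec}
There are uniformly convergent decompositions $V=\sum_rV_r$ and $v=\sum_rv_r$, with $\hat V_r$ and $\hat v_r$ supported in $\{|q|<r\}$, such that
\[
|V_r|+|v_r|+\jb x^{1+\delta}|\nabla V_r|+\jb x^{3+\delta}|\nabla v_r|\le c_r,\qquad \sum_rc_r\omega(r)<\infty .
\]
In the analytic case this holds for some $\kappa_1>0$. We may and do assume $c_1\ge1$.
\end{lemma}

We call an operator $Q$ \emph{tame} if $\|w_{jl}Q\phi\|\le C\|w_{jl}\phi\|$ for all $j,l$ and $\phi$, with $C$ independent of all parameters. Bounded functions of the positions are tame, and so are products of tame operators.

\begin{lemma}[Fourier multipliers]\label{lem:tame}
Let $g$ be a function on $\R^{dn}$ such that $g$ and each of its partial derivatives of order at most two are bounded by $\beta$. Then
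\[
\|w_{jl}\,g(p_1,\dots,p_n)\phi\|\le C\beta\|w_{jl}\phi\| .
\]
\end{lemma}

For a unit vector $e$, a threshold $k\in\R$ and a width $L\ge2$, we introduce the cutoffs
\[
F^j_k=f\big((\xi_j-k)/L\big),\qquad\bar F^j_k=\bar f\big((\xi_j-k)/L\big).
\]
Thus $F^j_k$ vanishes for $\xi_j\le k$ and equals $1$ for $\xi_j\ge k+L$. By Lemma \ref{lem:tame}, these operators are tame, uniformly in $k$ and $L$. The operators $\chi_K$ are tame as well.

\begin{lemma}[Morawetz operators]\label{lem:mor}
There is an even convex function $\rho$ on $\R^d$, with bounded derivatives of all positive orders, with the following property. For $1\le i\ne j\le n$ let $\pi=\frac12(p_j-p_i)$ and
\[
A_{ji}=\nabla\rho(z_{ji})\cdot\pi+\pi\cdot\nabla\rho(z_{ji}),\qquad\Gamma_{ji}=\jb\pi^{-1}A_{ji}\jb\pi^{-1}.
\]
Then $\Gamma_{ji}=\Gamma_{ij}$ is bounded and tame, and for $Q=A_{ji}$ and $Q=\Gamma_{ji}$,
\begin{equation}\label{morpos}
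\jb{\phi,i[H_0,Q]\phi}\ge c\|w_{ji}\phi\|^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Commutators with the potentials]\label{lem:comm}
For $G=F^j_k$ and $G=\bar F^j_k$,
\begin{equation}\label{commF}
|\jb{\phi',[U_{jl},G]\phi}|\le\frac{C\lambda}L\sum_rc_r\,\|w_{jl}F^j_{k-L-r}\phi'\|\,\|w_{jl}F^j_{k-L-r}\phi\| .
\end{equation}
Moreover, for all $i\ne j$, including $i=l$,
\begin{equation}\label{commG}
|\jb{\phi,[U_{jl},\Gamma_{ji}]\phi}|\le C\lambda\|w_{jl}\phi\|^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Iteration]\label{lem:iter}
Let $Z:\R\to[0,Z_*]$, $b\ge0$ and $\ell>0$. Let $\beta_r,\ell_r\ge0$ satisfy $\sum_r\beta_r\omega(\ell_r/\ell)\le\frac12$. Suppose that
\[
Z(k)\le b+\sum_r\beta_rZ(k-\ell_r)\qquad\text{for all }k\ge k_0 .
\]
Then $Z(k)\le2b+Z_*/\omega\big((k-k_0)_+/\ell\big)$ for all $k\in\R$.
\end{lemma}

\section{Proof of Proposition \ref{prop:fast}}\label{sec:fast}

Both sides of the asserted inequality are continuous in $\psi_0\in L^2$. We may therefore assume that $\psi_0$, and hence $\psi_t$, lies in every Sobolev space. This justifies the differentiations below. Fix $e$, and let $L\ge2$ and $n\ge L$. Until $L$ is chosen in the last step, the constants do not depend on it. Define
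\[
X_k(t)=\frac1n\sum_j\|F^j_k\psi_t\|^2,\qquad y_k(t)=\Av\|w_{jl}F^j_k\psi_t\|^2,
\]
and
\[
Y(k)=\sup_{k'\ge k}\int_0^Ty_{k'}(t)\,dt,\qquad\cE(k)=\sum_rc_rY(k-5L-r).
\]
The functions $Y$ and $\cE$ are nonincreasing, and $Y\le C\|\psi\|_T^2$ by tameness. We consider thresholds
\begin{equation}\label{k0}
k\ge k_0:=2L+\sqrt{\lambda L}\,(K+1),
\end{equation}
and write $\hat k=k-2L$.

\medskip
\noindent{\it Step 1: The flux through a threshold.}
Since $F_k^j$ commutes with $H_0$,
\[
X_k'(t)=2\operatorname{Re}\Av\jb{F^j_k\psi_t,i[U_{jl},F^j_k]\psi_t}.
\]
By \eqref{commF} and tameness, for every real $k$,
\begin{equation}\label{flux}
\sup_{0\le t\le T}X_k(t)\le\nu_0(e\cdot p>k)+\frac{C\lambda}L\sum_rc_rY(k-L-r).
\end{equation}

\medskip
\noindent{\it Step 2: The propagation observables.}
Choose a Schwartz function $\zeta\ge0$ on $\R$, not identically zero, with $\hat\zeta$ supported in $[-\frac12,\frac12]$. Set
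\[
u=\zeta*\jb{\,\cdot\,}^{-(1+\delta)/2},\qquad\theta(s)=\int_0^su^2 .
\]
Then $c\jb s^{-(1+\delta)/2}\le u(s)\le C\jb s^{-(1+\delta)/2}$. In particular $\theta$ is bounded and $u(e\cdot z_{jl})\ge cw_{jl}$. The Fourier transforms of $u$ and $\theta$ are supported in $[-\frac12,\frac12]$ and $[-1,1]$, respectively.

Let $B=B_0+B_1+B_2$, where the indices $i,j$ run from $1$ to $n$ and
\begin{align*}
B_0&=\frac{\sigma_0}n\sum_jF^j_k\,\theta(e\cdot x_j)\,F^j_k,\\
B_1&=\frac1{n^2}\sum_{i\ne j}F^j_k\bar F^i_{\hat k}\,\theta(e\cdot z_{ji})\,F^j_k\bar F^i_{\hat k},\\
B_2&=\frac1{n^2}\sum_{i\ne j}F^j_{\hat k}F^i_{\hat k}\,\Gamma_{ji}\,F^j_{\hat k}F^i_{\hat k}.
\end{align*}
These account for the encounters of a fast particle with the external potential, with slower particles, and with other fast particles. Each summand has the form $GQG$, where $Q$ is bounded and tame and $G$ is a product of cutoffs. Clearly
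\begin{equation}\label{Bbound}
|\jb{\psi_t,B\psi_t}|\le CX_{\hat k}(t).
\end{equation}

\medskip
\noindent{\it Step 3: The commutator with $H_0$.}
We claim that
\begin{equation}\label{free}
\jb{\psi_t,i[H_0,B]\psi_t}\ge c\,y_k(t).
\end{equation}
We drop the subscript $t$. The cutoffs commute with $H_0$.

The vector $u(e\cdot x_j)F^j_k\psi$ has spectral support in $\xi_j\ge k-\frac12\ge1$. By \eqref{uxiu}, the $j$th summand of $B_0$ contributes at least $c\|w_{j0}F^j_k\psi\|^2$.

The vector $F^j_k\bar F^i_{\hat k}\psi$ has spectral support in $\xi_j-\xi_i\ge L$. Multiplication by $u(e\cdot z_{ji})$ changes $\xi_j-\xi_i$ by at most $1$. By \eqref{uxiu} again, the corresponding summand of $B_1$ contributes at least $c\|w_{ji}F^j_k\bar F^i_{\hat k}\psi\|^2$.

By \eqref{morpos}, each summand of $B_2$ contributes at least $c\|w_{ji}F^j_{\hat k}F^i_{\hat k}\psi\|^2$.

Finally, the identity
\[
F^j_k=\bar F^i_{\hat k}\,\big(F^j_k\bar F^i_{\hat k}\big)+F^j_kF^i_{\hat k}\,\big(F^j_{\hat k}F^i_{\hat k}\big)
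\]
and tameness show that the last two contributions together dominate $c\|w_{ji}F^j_k\psi\|^2$. This proves \eqref{free}.

\medskip
\noindent{\it Step 4: Commutators of $U$ with the cutoffs.}
For each summand of $B$,
\begin{equation}\label{split}
\jb{\psi,i[U,GQG]\psi}=\jb{G\psi,i[U,Q]G\psi}+2\operatorname{Re}\jb{QG\psi,i[U,G]\psi}.
\end{equation}
We show that the last terms, summed as in $B$ and integrated in absolute value over $[0,T]$, give at most
\begin{equation}\label{cuterr}
\frac{C\lambda}L\,\cE(k).
\end{equation}
Expand $[U,G]$ by the Leibniz rule. Each resulting term contains the commutator of $U$ with one cutoff. Let $m\in\{i,j\}$ be the particle on which this cutoff acts. The term is then a sum over $l\ne m$, with weights $\sigma_l$, of expressions
\[
\jb{G'QG\psi,[U_{ml},G^m]G''\psi}.
\]
Here $G^m$ is one of $F^m_k$, $F^m_{\hat k}$, $\bar F^m_{\hat k}$, and each of $G',G''$ is either the identity or the other cutoff in $G$. By \eqref{commF}, this expression is bounded by
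\[
\frac{C\lambda}L\sum_rc_r\|w_{ml}\tilde F\,G'QG\psi\|\,\|w_{ml}\tilde F\,G''\psi\|,
\]
where $\tilde F=F^m_{k'}$ for some $k'\ge k-3L-r$.

The cutoffs commute with each other, so the second norm is at most $C\|w_{ml}\tilde F\psi\|$. For the first norm there are two cases.
\begin{itemize}
\item If $G^m$ is $F^m_k$ or $F^m_{\hat k}$, then $\tilde FG'QG$ is a tame operator times $G^m$. The norm is at most $C\|w_{ml}G^m\psi\|$.
\item If $G^m=\bar F^m_{\hat k}$, then $Q=\theta(e\cdot z_{ji})$, which changes $\xi_m$ by at most $1$. Hence $\tilde FG'Q=\tilde FG'QF^m_{k-5L-r}$, and the norm is at most $C\|w_{ml}F^m_{k-5L-r}\psi\|$.
\end{itemize}
In all cases the bounds involve only the particles $m$ and $l$, and thresholds not below $k-5L-r$. For $B_1$ and $B_2$, the sum over the remaining particle cancels one factor $1/n$. The Cauchy--Schwarz inequality now gives \eqref{cuterr}.

\medskip
\noindent{\it Step 5: The commutator of $U$ with $\Gamma_{ji}$.}
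The first term on the right of \eqref{split} vanishes for $B_0$ and $B_1$. For $B_2$, only the parts of $U$ that depend on $x_i$ or $x_j$ contribute. By \eqref{commG} and the symmetry in $i$ and $j$, the total is bounded by
\begin{equation}\label{morerr}
\frac{C\lambda}{n^2}\sum_{i\ne j}\sum_{l\ne j}\sigma_l\,\|w_{jl}F^j_{\hat k}F^i_{\hat k}\psi\|^2 .
\end{equation}
The terms with $l=i$ give at most $C\lambda y_{\hat k}/n\le C\lambda y_{\hat k}/L$. If $l\ne i$, then $F^i_{\hat k}$ commutes with $w_{jl}F^j_{\hat k}$. These terms therefore add up to
\[
C\lambda\Av\jb{\phi_{jl},\cN_{jl}\phi_{jl}},\qquad\phi_{jl}=w_{jl}F^j_{\hat k}\psi,\qquad\cN_{jl}=\frac1n\sum_{i\ne j,l}(F^i_{\hat k})^2 .
\]
The operator $\cN_{jl}$ counts the fraction of fast particles other than $j$ and $l$. It is a function of the momenta, and $\cN_{jl}\le\min(1,\lambda\Lambda^2/\hat k^2)$.

Let $P_{jl}=\one(\cN_{jl}>1/L)$, so that $\cN_{jl}\le1/L+P_{jl}$. By \eqref{k0}, we have $\Lambda>K+1$ on the range of $P_{jl}$. Hence $P_{jl}=P_{jl}\chi_K$. Since $P_{jl}$ commutes with $w_{jl}F^j_{\hat k}$,
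\[
\|P_{jl}\phi_{jl}\|=\|P_{jl}w_{jl}F^j_{\hat k}\chi_K\psi\|\le C\|w_{jl}\chi_K\psi\| .
\]
Thus the integral of \eqref{morerr} over $[0,T]$ is at most
\begin{equation}\label{morerr2}
\frac{C\lambda}L\,\cE(k)+C\lambda\|\chi_K\psi\|_T^2 .
\end{equation}

\medskip
\noindent{\it Step 6: Induction on the threshold.}
Integrate $\frac d{dt}\jb{\psi_t,B\psi_t}=\jb{\psi_t,i[H,B]\psi_t}$ over $[0,T]$, and use \eqref{free}, \eqref{cuterr} and \eqref{morerr2}. Bound the boundary terms by \eqref{Bbound} and by \eqref{flux} at the threshold $\hat k$, noting that $\hat k\ge\sqrt\lambda K$. The resulting bound on $\int_0^Ty_k$ is nonincreasing in $k$, so it holds for $Y(k)$:
\[
Y(k)\le b+\frac{C_*\lambda}L\sum_rc_rY(k-5L-r),\qquad k\ge k_0 .
\]
Here $C_*$ does not depend on $L$, and
\[
b=C\nu_0(|p|>\sqrt\lambda K)+C\lambda\|\chi_K\psi\|_T^2 .
\]
We now choose $L=L_0\lambda$, with $L_0\ge2$ so large that $C_*\omega(5)\sum_rc_r\omega(r)\le L_0/2$. Lemma \ref{lem:iter}, with $\ell=L$ and $\ell_r=5L+r$, gives
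\[
Y(k)\le2b+\frac{C\|\psi\|_T^2}{\omega((k-k_0)_+/L)},\qquad k\in\R .
\]
Insert this into \eqref{flux} at the threshold $2k_0$. By the submultiplicativity of $\omega$,
\[
\nu_t(e\cdot p>2k_0+L)\le X_{2k_0}(t)\le Cb+\frac{C\|\psi\|_T^2}{\omega(k_0/L)} .
\]
By \eqref{k0}, $k_0/L\ge K/\sqrt{L_0}$ and $\sqrt d\,(2k_0+L)\le C_0\lambda K$, for a constant $C_0\ge L_0$. The hypothesis $n\ge C_0\lambda$ then ensures $n\ge L$. Summing over the $2d$ signed coordinate vectors $e$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:kin}}\label{sec:kin}

Let
\[
h=\frac{2H}{\lambda n}+C_1=\Lambda^2+\cU,
\]
with $C_1$ chosen so that $1\le\cU\le C$. Put $\Pi_E=\one(h\le E^2)$. This projection commutes with the evolution. By Lemma \ref{lem:dec}, $\cU=\sum_r\cU_r$ with $\|\cU_r\|_\infty\le Cc_r$, and multiplication by $\cU_r$ changes $\Lambda$ by less than $2r$.

\medskip
\noindent{\it Proof of (i).}
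Let $Z_1(K)=\|\one(\Lambda\ge K)\Pi_E\|$. For $K\ge0$, writing $\Lambda^2=h-\cU$ gives
\[
K^2Z_1(K)\le\|\one(\Lambda\ge K)\Lambda^2\Pi_E\|\le E^2Z_1(K)+C\sum_rc_rZ_1(K-2r).
\]
If $K\ge E+R_0$, then $K^2-E^2\ge R_0^2$. For a large constant $R_0$, Lemma \ref{lem:iter} applies with $\ell=2$ and $b=0$. It yields
\begin{equation}\label{Z1}
Z_1(K)\le C/\omega((K-E)/2),\qquad K\ge E .
\end{equation}
Similarly, let $Z_2(K)=\|(1-\Pi_E)\one(\Lambda\le K)\|$, which vanishes for $K<0$. For $K\ge0$,
\[
E^2Z_2(K)\le\|(1-\Pi_E)h\one(\Lambda\le K)\|\le K^2Z_2(K)+C\sum_rc_rZ_2(K+2r).
\]
Apply Lemma \ref{lem:iter} to $k\mapsto Z_2(-k)$ with $k_0=R_0-E$. This gives $Z_2(K)\le C/\omega((E-K)/2)$ for $K\le E$. In particular,
\begin{equation}\label{Etail}
\|(1-\Pi_E)\psi_0\|\le\|\one(\Lambda>E/2)\psi_0\|+C/\omega(E/4).
\end{equation}
Since $\|\one(\Lambda>K)\psi_t\|\le Z_1(K)+\|(1-\Pi_E)\psi_0\|$, part (i) follows from \eqref{Z1} and \eqref{Etail} with $E=K/2$.

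\medskip
\noindent{\it Proof of (ii).}
We first prove a global Morawetz estimate, by the argument of \cite{CKSTT1}; compare \cite{La}. Let $M=n^{-2}\sum_{i\ne j}A_{ji}$. The functions $\nabla\rho$ and $\nabla v$ are odd, and $V=0$. Symmetrization therefore gives
\[
i[U,M]=-\frac\lambda{n^3}\sum_{i,j,l=1}^n\big(\nabla\rho(x_j-x_i)-\nabla\rho(x_l-x_i)\big)\cdot\nabla v(x_j-x_l).
\]
By \eqref{rep}, $-\nabla v(z)$ is a nonnegative multiple of $z$. Since $\rho$ is convex, $i[U,M]\ge0$. Moreover
\[
|\jb{\phi,M\phi}|\le C\sqrt\lambda\,\|\phi\|\|\Lambda\phi\|\le C\sqrt\lambda\,\|h^{1/2}\phi\|^2 .
\]
Together with \eqref{morpos} and $\sigma_0=0$, this shows that for all $T$,
\begin{equation}\label{global}
\|e^{-itH}\phi\|_T^2\le C\sqrt\lambda\,\|h^{1/2}\phi\|^2 .
\end{equation}
By \eqref{data}, $\|h^{1/2}\psi_0\|\le C$. This proves the first bound in (ii), and by tameness also the second bound for $K$ in any bounded range.

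For large $K$ we repeat the argument for \eqref{Z1} in the norm $\|\cdot\|_T$. Let $E\ge1$, put $\chi_K=1$ for $K<1$, and define
\[
Z_3(K)=\sup\big\{\|\chi_Ke^{-itH}\phi\|_T:\ \phi\in\operatorname{Ran}\Pi_E,\ \|\phi\|\le1\big\}.
\]
By \eqref{global}, $Z_3\le C\lambda^{1/4}E$. For $K\ge2$ we have, on the domain of $h$,
\[
\chi_K=\Lambda^{-2}\chi_{K-1}\Big(\chi_Kh-\sum_r\chi_K\,\cU_r\,\chi_{K-3r}\Big).
\]
The operator $K^2\Lambda^{-2}\chi_{K-1}$ is tame by Lemma \ref{lem:tame}. Also, $h$ maps $\operatorname{Ran}\Pi_E$ to itself with norm at most $E^2$. Hence
\[
Z_3(K)\le CK^{-2}\Big(E^2Z_3(K)+\sum_rc_rZ_3(K-3r)\Big).
\]
For $K\ge C_2E$ with $C_2$ large, the first term on the right can be absorbed, and Lemma \ref{lem:iter} applies with $\ell=3$. Taking $E=K/(2C_2)$, we get $Z_3(K)\le C\lambda^{1/4}K/\omega(K/6)$. Using \eqref{global} for the rest of $\psi_0$, we obtain
\[
\|\chi_K\psi\|_T\le C\lambda^{1/4}\Big(\frac K{\omega(K/6)}+\|h^{1/2}(1-\Pi_E)\psi_0\|\Big).
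\]
By \eqref{Etail} and \eqref{markov}, the function $t(E)=\|(1-\Pi_E)\psi_0\|^2$ is bounded by a rapid function. So is
\[
\|h^{1/2}(1-\Pi_E)\psi_0\|^2=E^2t(E)+\int_E^\infty2E'\,t(E')\,dE' .
\]
This completes the proof. \qed

\appendix

\section{Proof of Lemmas \ref{lem:dec}--\ref{lem:iter}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
We treat $v$; the argument for $V$ is the same. Take a radial $g\in C_c^\infty(\{|q|<1\})$ with $g=1$ for $|q|\le\frac12$. Set $v_1=g(p)v$ and $v_r=(g(p/r)-g(2p/r))v$ for $r\ge2$. The series converges uniformly to $v$, because $v$ is bounded and Lipschitz. Convolution with a kernel $G$ preserves the weighted bounds of the lemma, up to a factor $C\int\jb y^4|G(y)|\,dy$. This settles $r=1$.

For $r\ge2$ and any integer $N\ge1$,
\[
v_r=r^{-2N}g_N(p/r)(-\Delta)^Nv,\qquad g_N(q)=|q|^{-2N}\big(g(q)-g(2q)\big).
\]
The function $g_N$ is supported in $\frac14\le|q|\le1$, and its derivatives up to order $d+5$ are bounded by $C^N$. So the kernel $G$ of $g_N(p/r)$ satisfies $\int\jb y^4|G|\le C^N$. By \eqref{smooth}, we may take
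\[
c_r=\inf_{N\ge1}C^Nr^{-2N}\max_{1\le|\alpha|\le2N+1}C_\alpha .
\]
This decays faster than any power of $r$. In the analytic case it is at most $C(C'N/r)^{2N}$ for every $N$. Choosing $N$ near $r/(3C')$ gives $c_r\le Ce^{-cr}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
Let $z=z_{jl}$. The commutator of a component of $z$ with a Fourier multiplier is the multiplier given by one or two first derivatives of its symbol. Commuting twice shows that $\|\jb z^s\bar g\jb z^{-s}\|\le C\beta$ for $s=2$. The same is clear for $s=0$, and so it holds for $0\le s\le2$ by interpolation. Take adjoints, and note that $w_{jl}=\jb z^{-s}$ with $s\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mor}]
A direct computation gives $\nabla^2\jb z\ge\jb z^{-3}$ and
\[
-\Delta^2\jb z=\frac{(d-1)(d-3)}{\jb z^3}+\frac{6(d-3)}{\jb z^5}+\frac{15}{\jb z^7}\ge\frac{15}{\jb z^7}.
\]
This is where $d\ge3$ is used. Define
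\[
\rho(z)=\int_1^\infty R\big(\jb{z/R}-1\big)R^{-1-\delta}\,dR .
\]
This function is even and convex, and its derivatives of positive order are bounded. Keeping only the range $R\ge\jb z$ in the integrals for $\nabla^2\rho$ and $-\Delta^2\rho$, we find
\[
\nabla^2\rho\ge c\jb z^{-1-\delta},\qquad-\Delta^2\rho\ge c\jb z^{-3-\delta}.
\]
The variables $z=z_{ji}$ and $\pi$ are canonically conjugate, and $H_0-\pi^2$ commutes with both. Hence
\[
i[H_0,A_{ji}]=4\pi\cdot\nabla^2\rho(z)\,\pi-\Delta^2\rho(z).
\]
With $w=w_{ji}$, this gives
\begin{equation}\label{morfull}
\jb{\phi,i[H_0,A_{ji}]\phi}\ge c\|w\phi\|^2+c\sum_{\alpha=1}^d\|w\pi_\alpha\phi\|^2 .
\end{equation}
Let $S=\jb\pi^{-1}$. By Lemma \ref{lem:tame}, $S$ and $\pi_\alpha S$ are tame. Hence
\[
A_{ji}S=2\nabla\rho\cdot\pi S-i(\Delta\rho)S
\]
and $\Gamma_{ji}=SA_{ji}S$ are bounded and tame. The identity $\phi=S(S\phi)+\sum_\alpha\pi_\alpha S(\pi_\alpha S\phi)$ shows that
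\[
\|w\phi\|\le C\|wS\phi\|+C\sum_\alpha\|w\pi_\alpha S\phi\| .
\]
Applying \eqref{morfull} to $S\phi$ proves \eqref{morpos} for $\Gamma_{ji}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
Write $z=z_{jl}$ and $w=w_{jl}$. Let $W(z)$ be a bounded function with $|\nabla W|\le\beta w^2$. Let $\mathcal T$ be a translation of $\R^{dn}$ that moves $z$ by $y$. Peetre's inequality gives
\[
|W(z+y)-W(z)|\le C\beta|y|\jb y^4w^2,\qquad\|w\mathcal T\phi\|\le C\jb y^2\|w\phi\| .
\]
Therefore
\begin{equation}\label{transl}
|\jb{\phi',[W,\mathcal T]\phi}|\le C\beta|y|\jb y^6\|w\phi'\|\|w\phi\| .
\end{equation}

Let $G$ be $F^j_k$ or $\bar F^j_k$. The derivative of its symbol has the form $\int e^{is\xi}g(s)\,ds$ with $\int\jb s^6|g(s)|\,ds\le C/L$, because $f'$ and $\bar f'$ belong to $C_c^\infty$. Thus
\[
G=\mathrm{const}+\int g(s)\,\frac{e^{is\xi_j}-1}{is}\,ds,
\]
and \eqref{transl} yields
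\begin{equation}\label{commW}
|\jb{\phi',[W,G]\phi}|\le\frac{C\beta}L\|w\phi'\|\|w\phi\| .
\end{equation}
Now let $W$ be the piece of $U_{jl}$ with index $r$ from Lemma \ref{lem:dec}, so that $\beta\le\lambda c_r$. This operator changes $\xi_j$ by less than $r$. Both $F^j_k$ and $\bar F^j_k-1$ vanish for $\xi_j\le k$, while $F^j_{k-L-r}=1$ for $\xi_j\ge k-r$. Hence
\[
[W,G]=F^j_{k-L-r}\,[W,G]\,F^j_{k-L-r}.
\]
Applying \eqref{commW} and summing over $r$ proves \eqref{commF}.

For \eqref{commG}, take $W=U_{jl}$, so that $\beta\le C\lambda$. The operator $S=\jb\pi^{-1}$ is a superposition of the translations $e^{iy\cdot\pi}$. The weight is the Bessel kernel, which is integrable and decays exponentially. Each of these translations moves $z$ by at most $|y|$. By \eqref{transl},
\[
|\jb{\phi',[W,S]\phi}|\le C\lambda\|w\phi'\|\|w\phi\| .
\]
The commutator $[W,A_{ji}]$ is a function bounded by $C\lambda w^2$. Finally,
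\[
[W,\Gamma_{ji}]=[W,S]A_{ji}S+S[W,A_{ji}]S+(A_{ji}S)^*[W,S],
\]
and $S$ and $A_{ji}S$ are tame. This proves \eqref{commG}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
Let $Z_0(k)=2b+Z_*/\omega((k-k_0)_+/\ell)$. Then $Z\le Z_0$ for $k<k_0$. For $k\ge k_0$, the submultiplicativity of $\omega$ and the bound $\sum_r\beta_r\le\frac12$ give
\[
b+\sum_r\beta_rZ_0(k-\ell_r)\le Z_0(k).
\]
Hence the finite number $D=\sup_k(Z(k)-Z_0(k))_+$ satisfies $D\le D/2$, and so $D=0$.
\end{proof}

\end{document}
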